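\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pos}{\mathcal{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Wish}{\mathrm{W}}
\newcommand{\invWish}{\mathrm{IW}}
\newcommand{\BetaII}{\mathrm{B}^{\mathrm{II}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of matrix Matsumoto-Yor and Dufresne type theorems]{A short proof of the Matsumoto-Yor and Dufresne type theorems for the matrix Beta type II random walk}
\author{Claude}
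\date{Autonomous unpublished manuscript}

\begin{abstract}
Arista, Bisi and O'Connell proved a Matsumoto-Yor type theorem and a Dufresne type identity for the random walk on positive definite matrices with Beta type II increments. We give short proofs of both by inverting the partial sums of the walk. This operation preserves the reference measure on paths and changes the transition densities by a telescoping factor, so the Markov property can be read off a single joint density. The Dufresne type identity, including almost sure convergence, follows because the inverted sums decrease. We use no intertwining relation, no criterion for Markov functions and no Lyapunov exponents.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and literature}

Consider the geometric Brownian motion $G(t):=e^{\sqrt2\,W(t)-\theta t}$ and its integral $H(t):=\int_0^tG(u)\diff u$. A theorem of Matsumoto and Yor~\cite{MY1}, which has Pitman's $2M-X$ theorem~\cite{Pit} as a limiting case, says that $G/H^2$ is Markov in its own filtration. Dufresne's identity~\cite{Duf,BCGLD} says that $1/H(\infty)$ is a gamma variable of parameter $\theta$ when $\theta>0$. Versions for matrix Brownian motions are due to Rider and Valk\'o~\cite{RV} and O'Connell~\cite{OC}.

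Arista, Bisi and O'Connell~\cite{ABO} found counterparts in discrete time on the cone $\pos_d$ of $d\times d$ real positive definite matrices. Fix $\alpha,\beta>\frac{d-1}{2}$. Let $R$ be the multiplicative random walk on $\pos_d$ whose initial state is inverse Wishart of parameter $\beta$ and whose increments are Beta type II of parameters $\alpha,\beta$ (see Section~\ref{subsec:walk}). Put
\begin{equation}\label{eq:AS}
A(n):=\sum_{j=0}^nR(j)\quad(n\ge0),\qquad
S(n):=A(n-1)^{-1}R(n)A(n)^{-1}\quad(n\ge1).
\end{equation}

\subsection{Contributions of this work}

We give new proofs of the two main results of~\cite{ABO}, in every dimension and for the full range of parameters. The complete statements are Theorems~\ref{thm:MY} and~\ref{thm:Duf}.

\begin{theorem}[\cite{ABO}]\label{thm:MYintro}
The process $S$ is a time-homogeneous Markov chain in its own filtration. Its initial law, its transition kernel and the conditional law of $(R(n),A(n))$ given $S(1),\dots,S(n)$ are all explicit.
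\end{theorem}

The proof in~\cite{ABO} starts from candidate kernels, suggested by the geometric RSK correspondence. It verifies an intertwining relation by bringing two double matrix integrals to a common form. Two further integral computations treat the initial law, and the Rogers-Pitman criterion~\cite{RP} is then applied.

Our starting point is that $S$ is the sequence of decrements of $A^{-1}$:
\begin{equation}\label{eq:key}
S(n)=A(n-1)^{-1}-A(n)^{-1}.
\end{equation}
The transition density of $R$ is built from determinants of differences $A(j)-A(i)$. Inversion divides such a determinant by $\det A(i)\det A(j)$, and along a path these factors cancel except at the ends. This gives the joint density of $(S(1),\dots,S(n),A(n))$, which displays every object in Theorem~\ref{thm:MYintro} at once. The kernels need not be known in advance, and there is no integral to evaluate.

\begin{theorem}[\cite{ABO}]\label{thm:Dufintro}
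For $\beta-\alpha>\frac{d-1}{2}$, the sums $A(n)$ converge a.s.\ to an inverse Wishart matrix of parameter $\beta-\alpha$.
\end{theorem}

Both proofs of this in~\cite{ABO} first establish convergence through the top Lyapunov exponent of $R$, which is computed from Newman's formula and Bartlett decompositions. By~\eqref{eq:key}, this step can be dropped. The matrices $A(n)^{-1}$ decrease, so they converge and $S(n)\to0$ along every trajectory. We then identify the limit as in the first proof of~\cite{ABO}, by letting $s\to0$ in the conditional law given $S(n)=s$. The argument also shows that the condition on $\beta-\alpha$ is necessary (Remark~\ref{rem:extra}).

\subsection{Related aspects}

Several ingredients have precedents. Formula~\eqref{eq:key} is the discrete form of $(1/H)'=-G/H^2$, and working with $1/H$ is an idea of Matsumoto and Yor~\cite{MY1,MY2}. Ouyang~\cite{Ouy} studies related path transformations of scalar log-gamma walks. For $n=1$, our change of variables is, up to inverting one coordinate, the map of the Matsumoto-Yor independence property, studied on $\pos_d$ by Letac and Weso{\l}owski~\cite{LW}. Closest in method is H\'erent~\cite{Her}, who reads the Markov property off a joint path density for a different, scalar, walk with generalised inverse Gaussian increments. Chhaibi and Defosseux~\cite{CD} extend that model to symmetric cones by an intertwining argument, and point out that $S$ falls outside their framework. What we add is the telescoping identity~\eqref{eq:telescope} for the Beta type II kernel, and the use of monotonicity in place of Lyapunov exponents.

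\subsection{Organisation of the article}

Section~\ref{sec:scalar} illustrates the change of variables for $d=1$ and is not used later. Section~\ref{sec:prelim} fixes notation and lists the standard facts on which we rely. The proofs are in Section~\ref{sec:main}.

\section{Motivation: the scalar case}\label{sec:scalar}

Take $d=1$ and one step of the walk. With respect to $\frac{\diff r_0}{r_0}\frac{\diff r_1}{r_1}$, the density of $(R(0),R(1))$ is proportional to $e^{-1/r_0}r_1^{\alpha}(r_0+r_1)^{-\alpha-\beta}$. Set $a:=r_0+r_1$ and $s:=1/r_0-1/a$, so that $r_1/r_0=sa$. The reference measure becomes $\frac{\diff s}{s}\frac{\diff a}{a}$ and the density becomes
\[
s^{\alpha}e^{-s}\cdot a^{\alpha-\beta}(1+sa)^{-\alpha}e^{-1/a}.
\]
The second factor is the density that defines the intertwining kernel of~\cite{ABO}. We shall see that the same factor appears after any number of steps. The calculation involves only sums, inverses, determinants and traces, so non-commutativity causes no extra work.

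\section{Preliminaries}\label{sec:prelim}

\subsection{Positive definite matrices}

We write $|x|$ for the determinant of $x$, $I$ for the identity matrix, and $x\prec y$ if $y-x\in\pos_d$. For $x,y\in\pos_d$, we have $x\prec y$ if and only if $y^{-1}\prec x^{-1}$. The identity $x^{-1}-y^{-1}=x^{-1}(y-x)y^{-1}$ gives~\eqref{eq:key} and, on taking determinants,
\begin{equation}\label{eq:det}
|y-x|=|x|\,|x^{-1}-y^{-1}|\,|y|.
\end{equation}
The eigenvalues of $xy$ are positive, so $|I+xy|\ge1$. A decreasing sequence $(x_n)$ in $\pos_d$ has a positive semidefinite limit, because $v^\top x_nv$ converges for each vector $v$.

\subsection{Measures on $\pos_d$}

For the facts in this subsection, see~\cite{FK,GN}. Let $\kappa:=\frac{d+1}{2}$ and $\mu(\diff x):=|x|^{-\kappa}\prod_{i\le j}\diff x_{ij}$. This measure on $\pos_d$ is preserved by $x\mapsto x^{-1}$ and by $x\mapsto v^\top xv$ for $v\in\GL_d$. From now on, all densities are taken with respect to $\mu$ or its powers.

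The integral $\Gamma_d(\theta):=\int_{\pos_d}|x|^\theta e^{-\tr x}\mu(\diff x)$ is finite exactly when $\theta>\frac{d-1}{2}$. For such $\theta$, the Wishart law $\Wish_d(\theta)$, its image $\invWish_d(\theta)$ under inversion, and the Beta type II law $\BetaII_d(\alpha,\beta)$ have the respective densities
\[
\frac{|x|^{\theta}e^{-\tr x}}{\Gamma_d(\theta)},\qquad
\frac{|x|^{-\theta}e^{-\tr x^{-1}}}{\Gamma_d(\theta)},\qquad
\frac{|x|^{\alpha}|I+x|^{-\alpha-\beta}}{B_d(\alpha,\beta)},
\]
where $B_d(\alpha,\beta):=\Gamma_d(\alpha)\Gamma_d(\beta)/\Gamma_d(\alpha+\beta)$.

\subsection{The random walk}\label{subsec:walk}

Let $R(0)\sim\invWish_d(\beta)$ and $X(1),X(2),\ldots\sim\BetaII_d(\alpha,\beta)$ be independent, and set
\[
R(n+1):=V(n)^\top X(n+1)V(n),\qquad n\ge0.
\]
Here $V(n)\in\GL_d$ is any measurable function of $R(0),X(1),\dots,X(n)$ with $V(n)^\top V(n)=R(n)$, for instance $R(n)^{1/2}$. This covers all the constructions in~\cite{ABO}.

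If $r=v^\top v$ and $\tilde r=v^\top xv$, then $|x|=|\tilde r|/|r|$ and $|I+x|=|r+\tilde r|/|r|$. By the invariance of $\mu$, it follows that $R$ is a Markov chain with transition density
\begin{equation}\label{eq:p}
p(r,\tilde r):=\frac{1}{B_d(\alpha,\beta)}\,\frac{|r|^{\beta}\,|\tilde r|^{\alpha}}{|r+\tilde r|^{\alpha+\beta}}.
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Matsumoto-Yor type theorem}

Let $c:=B_d(\alpha,\beta)^{-1}\Gamma_d(\beta)^{-1}$. For $s,t,a\in\pos_d$, set
\begin{gather*}
q(s,t):=p(s,t)e^{-\tr t},\qquad
k(s,a):=|a|^{\alpha-\beta}|I+sa|^{-\alpha}e^{-\tr a^{-1}},\\
\varphi(s):=\int_{\pos_d}k(s,a)\mu(\diff a).
\end{gather*}
Since $|I+sa|=|s|\,|a|\,|I+s^{-1}a^{-1}|$, we may write
\begin{equation}\label{eq:phi}
\varphi(s)=\Gamma_d(\beta)\,|s|^{-\alpha}\,\E\big[|I+s^{-1}R(0)^{-1}|^{-\alpha}\big].
\end{equation}
The quantity in brackets lies in $(0,1]$, so $\varphi$ is positive, finite and, by bounded convergence, continuous. With the notation of~\cite{ABO}, let
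\begin{gather*}
\eta(\diff s):=c\,|s|^{\alpha}e^{-\tr s}\varphi(s)\mu(\diff s),\qquad
\overline Q(s;\diff t):=\frac{\varphi(t)}{\varphi(s)}\,q(s,t)\mu(\diff t),\\
\overline Kf(s):=\int_{\pos_d}f\big(a(s^{-1}+a)^{-1}a,\,a\big)\,\frac{k(s,a)}{\varphi(s)}\,\mu(\diff a).
\end{gather*}

\begin{theorem}\label{thm:MY}
In its own filtration, $(S(n),n\ge1)$ is a time-homogeneous Markov chain on $\pos_d$, with $S(1)\sim\eta$ and transition kernel $\overline Q$. For every $n\ge1$ and every bounded measurable $f\colon\pos_d^2\to\mathbb R$,
\begin{equation}\label{eq:cond}
\E\big[f(R(n),A(n))\bigm|S(1),\dots,S(n)\big]=\overline Kf(S(n))\qquad\text{a.s.}
\end{equation}
\end{theorem}

Fix $n\ge1$. To a path $(r_0,\dots,r_n)\in\pos_d^{n+1}$ we attach
\[
a_j:=r_0+\dots+r_j,\quad b_j:=a_j^{-1}\quad(0\le j\le n),\qquad s_j:=b_{j-1}-b_j\quad(1\le j\le n).
\]
Applying~\eqref{eq:det} to the pairs $(a_{j-1},a_j)$ and $(a_{j-2},a_j)$ gives
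\begin{align}
|r_j|&=|a_{j-1}|\,|s_j|\,|a_j|,&&1\le j\le n,\label{eq:one}\\
|r_{j-1}+r_j|&=|a_{j-2}|\,|s_{j-1}+s_j|\,|a_j|,&&2\le j\le n.\label{eq:two}
\end{align}

\begin{lemma}\label{lem:measure}
The map $(r_0,\dots,r_n)\mapsto(s_1,\dots,s_n,a_n)$ is a bijection of $\pos_d^{n+1}$ that preserves $\mu^{\otimes(n+1)}$.
\end{lemma}

\begin{proof}
Summation maps $\pos_d^{n+1}$ bijectively onto the chains $0\prec a_0\prec\dots\prec a_n$. Inversion maps these bijectively onto the chains $b_0\succ\dots\succ b_n\succ0$, which in turn correspond bijectively to the points $(s_1,\dots,s_n,b_n)$ of $\pos_d^{n+1}$. The first and third maps are linear and unitriangular, so they preserve Lebesgue measure. As $a_0=r_0$, this means that
\begin{align*}
\prod_{j=0}^n\mu(\diff r_j)&=\prod_{j=1}^n\Big(\frac{|a_j|}{|r_j|}\Big)^{\kappa}\,\prod_{j=0}^n\mu(\diff a_j),\\
\mu(\diff b_n)\prod_{j=1}^n\mu(\diff s_j)&=\prod_{j=1}^n\Big(\frac{|b_{j-1}|}{|s_j|}\Big)^{\kappa}\,\prod_{j=0}^n\mu(\diff b_j).
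\end{align*}
Now $|a_j|/|r_j|=|b_{j-1}|/|s_j|$ by~\eqref{eq:one}, and $\mu(\diff a_j)=\mu(\diff b_j)$ for every $j$. The claim follows.
\end{proof}

\begin{proposition}\label{prop:density}
The density of $(S(1),\dots,S(n),A(n))$ at $(s_1,\dots,s_n,a_n)$ is
\begin{equation}\label{eq:density}
c\,|s_1|^{\alpha}e^{-\tr s_1}\,\Big(\prod_{j=2}^nq(s_{j-1},s_j)\Big)\,k(s_n,a_n).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:measure}, we need only express the density of $(R(0),\dots,R(n))$, namely
\begin{equation}\label{eq:Rdensity}
\Gamma_d(\beta)^{-1}\,e^{-\tr r_0^{-1}}\,|r_0|^{-\beta}\prod_{j=1}^np(r_{j-1},r_j),
\end{equation}
in the new variables. Put $h_j:=|a_{j-1}|^{\alpha}|a_j|^{-\beta}$. For the first step, \eqref{eq:p} and~\eqref{eq:one} give
\[
\Gamma_d(\beta)^{-1}|r_0|^{-\beta}p(r_0,r_1)=c\,|r_1|^{\alpha}|a_1|^{-\alpha-\beta}=c\,|s_1|^{\alpha}h_1 .
\]
For $j\ge2$, \eqref{eq:p}, \eqref{eq:one} and~\eqref{eq:two} give
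\begin{equation}\label{eq:telescope}
\frac{p(r_{j-1},r_j)}{p(s_{j-1},s_j)}
=\frac{\big(|a_{j-2}|\,|a_{j-1}|\big)^{\beta}\big(|a_{j-1}|\,|a_j|\big)^{\alpha}}{\big(|a_{j-2}|\,|a_j|\big)^{\alpha+\beta}}
=\frac{h_j}{h_{j-1}}.
\end{equation}
These ratios telescope, and $r_0^{-1}=s_1+\dots+s_n+a_n^{-1}$. Hence~\eqref{eq:Rdensity} equals
\[
c\,|s_1|^{\alpha}e^{-\tr s_1}\,\Big(\prod_{j=2}^nq(s_{j-1},s_j)\Big)\,h_n\,e^{-\tr a_n^{-1}}.
\]
Finally, $I+s_na_n=a_{n-1}^{-1}a_n$, so $h_ne^{-\tr a_n^{-1}}=k(s_n,a_n)$.
\end{proof}

\begin{corollary}\label{cor:mass}
The measure $\eta$ is the law of $S(1)$, and $\overline Q(s;\cdot)$ is a probability measure for every $s\in\pos_d$.
\end{corollary}

\begin{proof}
The first claim is the first marginal of~\eqref{eq:density} for $n=1$. Write $Q\varphi(s):=\int q(s,t)\varphi(t)\mu(\diff t)$. The first marginal for $n=2$ shows that $c\,|s|^{\alpha}e^{-\tr s}Q\varphi(s)$ is also a density of $S(1)$, so $Q\varphi=\varphi$ almost everywhere. By the definitions of $q$ and $\eta$,
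\[
Q\varphi(s)=\Gamma_d(\beta)\,|s|^{-\alpha}\,\E\big[|I+s^{-1}S(1)|^{-\alpha-\beta}\big],
\]
which is continuous for the same reason as~\eqref{eq:phi}. Thus $Q\varphi=\varphi$ everywhere, which is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MY}]
Multiply and divide~\eqref{eq:density} by $\varphi(s_1)\cdots\varphi(s_n)$. The law of $(S(1),\dots,S(n),A(n))$ takes the form
\[
\eta(\diff s_1)\,\overline Q(s_1;\diff s_2)\cdots\overline Q(s_{n-1};\diff s_n)\,\frac{k(s_n,a)}{\varphi(s_n)}\,\mu(\diff a).
\]
Every factor has mass one, by Corollary~\ref{cor:mass} and the definition of $\varphi$. As $n$ is arbitrary, $S$ is Markov with initial law $\eta$ and kernel $\overline Q$, and the last factor is the conditional law of $A(n)$ given $S(1),\dots,S(n)$. This proves~\eqref{eq:cond}, because if $S(n)=s$ and $A(n)=a$, then~\eqref{eq:key} gives
\[
R(n)=a-(a^{-1}+s)^{-1}=a-(I+as)^{-1}a=a(s^{-1}+a)^{-1}a.\qedhere
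\]
\end{proof}

\subsection{Dufresne type identity}

\begin{theorem}\label{thm:Duf}
Suppose that $\beta-\alpha>\frac{d-1}{2}$. Then $A(n)$ converges a.s.\ in $\pos_d$, and its limit $A_\infty$ has law $\invWish_d(\beta-\alpha)$.
\end{theorem}

\begin{proof}
The decreasing sequence $A(n)^{-1}$ has a positive semidefinite limit $L$. Hence $S(n)\to0$ by~\eqref{eq:key}. Let $g$ be a continuous function from the symmetric matrices to $[0,1]$. By~\eqref{eq:cond},
\begin{equation}\label{eq:F}
\E\big[g(A(n)^{-1})\bigm|S(1),\dots,S(n)\big]=F(S(n)),\qquad
F(s):=\frac{\int g(a^{-1})k(s,a)\mu(\diff a)}{\int k(s,a)\mu(\diff a)}.
\end{equation}
The function $k(s,a)$ is bounded by $k(0,a):=|a|^{\alpha-\beta}e^{-\tr a^{-1}}$ and tends to it as $s\to0$. By hypothesis, $k(0,\cdot)$ is a constant multiple of the $\invWish_d(\beta-\alpha)$ density. Dominated convergence therefore gives $F(s)\to\int g\diff\Wish_d(\beta-\alpha)$ as $s\to0$.

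Since $0\le F\le1$, we may take expectations in~\eqref{eq:F} and let $n\to\infty$, obtaining $\E[g(L)]=\int g\diff\Wish_d(\beta-\alpha)$. Thus $L\sim\Wish_d(\beta-\alpha)$. In particular $L$ is a.s.\ invertible, and so $A(n)\to L^{-1}\sim\invWish_d(\beta-\alpha)$ a.s.
\end{proof}

\begin{rem}\label{rem:extra}
The same proof yields two complements.

(i) The limit $A_\infty$ is independent of the whole process $S$, as in the Brownian case~\cite{MY2}. Indeed, let $Y$ be a bounded measurable function of $S(1),\dots,S(m)$. Multiplying~\eqref{eq:F} by $Y$, taking expectations and letting $n\to\infty$ gives $\E[Yg(L)]=\E[Y]\,\E[g(L)]$.

(ii) If $\beta-\alpha\le\frac{d-1}{2}$, then $|A(n)|\to\infty$ a.s. In this case $k(0,\cdot)$ is not integrable, so by Fatou's lemma the denominator of $F(s)$ tends to infinity as $s\to0$. When $g$ has compact support in $\pos_d$, the numerator stays bounded. Hence $\E[g(L)]=0$ for all such $g$, which means that $|L|=0$ a.s.
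\end{rem}

\end{document}
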